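# Exact exponents and Kibble-Zurek scaling for disorder quenches in the non-Hermitian disordered Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kibble-Zurek scaling (KZS) in the non-Hermitian disordered Aubry-André (DAA) model has so far rested on numerical data collapse with fitted exponents. We prove it, up to constant factors, for a slow quench of the disorder strength $\Delta$. The proof covers any nonzero nonreciprocity and both open and periodic boundary conditions (OBC and PBC). A long random chain starts in its ground state and is driven to $\Delta=0$ with final rate $R$. With high probability the localization length obeys $\xi\asymp(\kappa_++\Delta^{1/2}+R^{1/4})^{-1}$, where $\kappa$ is the distance from the clean transition, and the inverse participation ratio obeys ${\rm IPR}\asymp\xi^{-s}$. Hence $\nu_\Delta=1/2$ and $r_\Delta=4$ exactly, and $s$ is fixed by two moments of the Sudler product. We also show that weak disorder leaves the skin effect intact, so that there is no static Anderson critical region under OBC.

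## I. Introduction

Disorder [1] and quasi-periodicity [2] localize a particle by different mechanisms. Nonreciprocal hopping competes with both [3]. In the Aubry-André (AA) model it shifts the transition and turns the extended phase into a skin-effect phase under OBC [4].

A system driven slowly through such a transition is expected to obey KZS. This has been tested numerically for the Hermitian AA model [5] and for its nonreciprocal [6] and gain-loss [7] versions. Bu, Zhai and Yin introduced the DAA model, in which disorder is a second relevant direction at the AA critical point [8].

The closest earlier work is by Sun, Wang and Zhai on the non-Hermitian DAA model. They fitted $\nu_\Delta=0.52(2)$ and $s_\Delta=0.0642$, alongside the clean values $(\nu_\delta,s_\delta,z)=(1,0.1197,2)$ [9]. They then proposed KZS forms and tested them on single samples of 610 sites [10]. They also proposed a hybrid KZS (HKZS) that involves Anderson exponents. To our knowledge, neither the disorder exponents nor the KZS forms have been derived from the Hamiltonian.

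Here we give such a derivation for the disorder quench. The main step is a representation of the real-time state as an average over a Markov chain that runs along a line of complex times. Imaginary-time KZS is well known [11], but the state studied here is the physical one.

We also need the fluctuations of the clean ground state. Ketoja and Satija argued by renormalization that these are governed by the strong-coupling limit [12], and Koch proved such scaling at large coupling [13]. We prove the version we need at every supercritical coupling. The ground-state transformation, the Feynman-Kac formula, Wegner's estimate and the Simon-Lieb iteration are standard tools.

Section II defines the model and the quench. Section III treats the static critical state. Section IV states and proves the KZS, and Sec. V discusses the region where the HKZS was proposed. Section VI is a summary. Two longer proofs are in the Appendices.

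## II. The non-Hermitian DAA model and the driving protocol

On $L$ sites, with unit mean hopping, the Hamiltonian is

$$(H\Psi)_j=-e^{g}\Psi_{j-1}-e^{-g}\Psi_{j+1}+\big(2\lambda\cos[2\pi(\gamma_Lj+\phi)]+\Delta w_j\big)\Psi_j. \tag{1}$$

The $w_j$ are independent and uniform on $[-1,1]$. Under OBC, $\gamma_L=\gamma=(\sqrt5-1)/2$. Under PBC, $L$ is a Fibonacci number and $\gamma_L$ is the approximant of $\gamma$ with denominator $L$.

In the notation of Ref. [10], $2\lambda=2e^g+\delta$. We measure the distance from the clean critical point by

$$\kappa=\ln\lambda-g=\ln\big(1+\tfrac12\delta e^{-g}\big),\qquad \kappa_+=\max(\kappa,0).$$

We fix $\lambda>1$ and vary $\kappa$ through $g$. With $P_j=|\Psi_j|^2/\sum_k|\Psi_k|^2$ and $j_c=\sum_jjP_j$, the observables are

$$\xi^2=\sum_{j>j_c}(j-j_c)^2P_j,\qquad {\rm IPR}=\sum_jP_j^2 .$$

Under PBC the ring is cut opposite the initial localization center $k_*$, defined in Sec. IV B.

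The disorder is lowered from a fixed value $\Delta_0>0$ according to

$$\Delta(t)=\Delta_0(1-e^{\omega t}),\qquad \omega=R/\Delta_0,\qquad -\infty<t\le0. \tag{2}$$

Near the critical point this is the linear ramp $\Delta=-Rt\,[1+O(\Delta/\Delta_0)]$.

Define on $\mathbb Z$ the clean Hermitian operator

$$(A_\theta\Phi)_j=-\Phi_{j-1}-\Phi_{j+1}-\big(2\lambda\cos[2\pi(\theta+j\gamma)]+E_{\min}\big)\Phi_j .$$

The constant $E_{\min}$ is chosen so that the spectrum, which does not depend on $\theta$, starts at zero. We write $A=A_0$, $\theta=\phi+1/2$ and $u_j=1+w_j\in[0,2]$. We add $\Delta(t)-E_{\min}$ to $H$, which changes only the phase of the state. The disorder term is then $\Delta u\ge0$.

From now on $H$ denotes the shifted Hamiltonian at $\Delta_0$, unless stated otherwise. By the Perron-Frobenius theorem, its eigenvalue $E$ of lowest real part is real and simple, with a positive eigenvector $\Psi^{(0)}$. The Schrödinger equation with the ramp (2) is solved by

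$$\Psi(t)=e^{-iEt}\sum_{n\ge0}e^{n\omega t}\Psi^{(n)},\qquad (H-E-in\omega)\Psi^{(n)}=\Delta_0u\Psi^{(n-1)}. \tag{3}$$

The series converges for all complex $t$. Under OBC it is the only solution with $e^{iEt}\Psi(t)\to\Psi^{(0)}$ as $t\to-\infty$. Under PBC, complex eigenvalues could allow others, and we take Eq. (3) as the definition of the driven state.

Positive constants $c,C$ may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. For real $x$, $\|x\|$ is the distance to the nearest integer. We use two properties of the golden mean. First, $\|m\gamma\|\ge c/|m|$ for $m\ne0$. Second, any $C/x$ consecutive points $m\gamma$ meet every arc of length $x$. By the first property, a set $I$ of nonzero integers of diameter at most $n$ satisfies

$$\sum_{m\in I}\|m\gamma\|^{-2}\le Cn^2+C\max_{m\in I}\|m\gamma\|^{-2}. \tag{4}$$

## III. Static critical properties

### A. The clean ground state

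**Lemma 1.** The equation $A\psi=0$ has an even, positive, exponentially decaying solution with $\psi_0=1$. The function $\hat\psi(x)=\sum_j\psi_je^{2\pi ijx}$ is analytic and strictly positive.

*Proof.* For $\mu>0$ let $G=(A+\mu)^{-1}$, which has positive entries. In Fourier space $A$ is a multiplication operator minus $\lambda$ times the two shifts by $\pm\gamma$. So $G$ preserves positivity there as well, which gives $G(j,k)\le G(0,0)$.

Write $G(j,k)=x_j^-x_k^+$ for $j\le k$, where $x^\pm$ are positive solutions with Wronskian one. Then

$$G(j,k)^2=G(j,j)G(k,k)\prod_{i=j+1}^k\Big(1-\frac1{x_i^-x_{i-1}^+}\Big).$$

Neighboring values of a positive solution have bounded ratios, so $x_i^-x_{i-1}^+\le CG(i,i)$. If $G(0,0)$ stayed bounded as $\mu\to0$, then $G$ would decay exponentially, uniformly in $\mu$. This is impossible because zero is in the spectrum.

A subsequence of $G(\cdot,0)/G(0,0)$ therefore converges to an even positive solution $\psi\le1$ with $\psi_0=1$. For $\lambda>1$ and Diophantine frequency, the almost localization theorem of Avila and Jitomirskaya [14] implies that every such solution at phase zero decays exponentially. (This phase has no nonzero resonance.)

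As a weak limit of nonnegative functions, $\hat\psi$ is nonnegative. It satisfies

$$\lambda[\hat\psi(x+\gamma)+\hat\psi(x-\gamma)]=-(2\cos2\pi x+E_{\min})\hat\psi(x).$$

A zero of $\hat\psi$ would thus spread along a dense orbit, so there is none. ∎

Every $\Phi\in\ell^2$ can now be written as $\Phi_j=\sum_m\varphi_m\psi_{j-m}$ with $\|\varphi\|_2\asymp\|\Phi\|_2$. The last equation gives

$$\langle\Phi,A_\theta\Phi\rangle=\lambda\int_0^1\hat\psi(x)\hat\psi(x+\gamma)\,\big|e^{2\pi i\theta}\hat\varphi(x+\gamma)-\hat\varphi(x)\big|^2dx\asymp\sum_m\|\theta+m\gamma\|^2|\varphi_m|^2. \tag{5}$$

For $k\ge0$ put $S_k=\sum_{i=1}^k(\psi_{i-1}\psi_i)^{-1}$ and $G_k=\psi_k^2S_k$.

**Lemma 2.** (a) For $k\ge1$,

$$c\|k\gamma\|^{-2}\le G_k\le C\sum_{m\ne0}e^{-c|k-m|}\|m\gamma\|^{-2}.$$

(b) Let $n$ be large and let $I$ be an interval of at most $n$ sites. For each $\theta$ there is a site $k$ such that every unit vector $\Phi$ supported on $I$ satisfies

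$$\langle\Phi,A_\theta\Phi\rangle\ge c\min(n^{-2},\|\theta+k\gamma\|^2).$$

If in addition $\Phi_k=0$, then $\langle\Phi,A_\theta\Phi\rangle\ge cn^{-2}$.

*Proof.* (a) We have $\langle\Phi,A\Phi\rangle=\sum_i\psi_{i-1}\psi_i|\Phi_i/\psi_i-\Phi_{i-1}/\psi_{i-1}|^2$. So $G_k$ is the maximum of $|\Phi_k|^2/\langle\Phi,A\Phi\rangle$ subject to $\Phi_0=0$. This constraint fixes $\varphi_0$ and gives $\Phi_k=\sum_{m\neq0}\varphi_m(\psi_{k-m}-\psi_k\psi_m)$. By Eq. (5),

$$G_k\asymp\sum_{m\ne0}(\psi_{k-m}-\psi_k\psi_m)^2\|m\gamma\|^{-2}.$$

The upper bound follows. The term $m=k$ gives the lower bound for large $k$, and $G_k>0$ covers the remaining $k$.

(b) Since $1/\hat\psi$ is analytic, $\varphi$ has weight at most $Ce^{-cn}$ outside the $n$-neighborhood of $I$. In that neighborhood all sites but one, called $k$, have $\|\theta+m\gamma\|\ge c/n$. If $\Phi_k=0$, then $|\varphi_k|^2\le C\sum_{m\ne k}|\varphi_m|^2$. Both claims follow from Eq. (5). ∎

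### B. The exponent $s$

At $\kappa=\Delta=0$ the right eigenvector is $\chi_j=\lambda^j\psi_j$. It is controlled by the Sudler product $\Pi_n=\prod_{k=1}^n|2\sin\pi k\gamma|$. Aistleitner and Borda [15] proved that for each $p>0$ there is an exponent $\beta_p$ with

$$\sum_{n\le N}\Pi_n^p\asymp N^{\beta_p}.$$

**Lemma 3.** For $j\ge0$, $|\ln\chi_j|\le C\ln(j+2)$. For $p=2,4$,

$$\sum_{j=0}^N\chi_j^p\asymp N^{d_p},\qquad d_p=\beta_{2p}-2p>0,$$

and $d_4\le d_2$.

The proof is in Appendix A. The critical state on $N$ sites thus has ${\rm IPR}\asymp N^{-s}$, where

$$s=2d_2-d_4=2\beta_4-\beta_8>0. \tag{6}$$

This exponent does not depend on $\lambda$.

### C. The ground-state Markov chain

Let $X_\tau$ jump from $j$ to $j\pm1$ at rate $\psi_{j\pm1}/\psi_j$. Its generator is $\mathcal G=-\psi^{-1}A\psi$. We write $\mathbb E_j$ for the expectation starting from $j$, and $T$ for the hitting time of $0$.

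Let $0\le i<j<k$ and start from $j$. The usual formulas for birth-and-death chains give two facts:

- The mean time spent at $m>i$ before hitting $i$ is $\psi_m^2(S_{\min(m,j)}-S_i)\le G_m$.
- The probability of hitting $k$ before $i$ is at most $S_j/S_k$.

By Lemmas 2(a) and 3,

$$S_j/S_k+\psi_k^2/\psi_j^2\le Ck^C\lambda^{-2(k-j)}. \tag{7}$$

Summing the occupation times with Eqs. (4) and (7) gives

$$\mathbb E_jT\le Cj^2,\qquad \mathbb E_jT^2=2\sum_{m\ge1}\psi_m^2S_{\min(m,j)}\,\mathbb E_mT\le Cj^4. \tag{8}$$

## IV. KZS for the driven dynamics

### A. General theory and main result

The forms proposed in Ref. [10] are

$$\xi=R^{-1/r_\Delta}f(\delta R^{-1/r_\Delta\nu_\delta},\Delta R^{-1/r_\Delta\nu_\Delta})$$

and a similar form for the IPR with prefactor $R^{s_\delta/r_\Delta\nu_\delta}$. Here $r_\Delta=z+1/\nu_\Delta$.

**Theorem 1.** Fix $\lambda>1$ and $\Delta_0>0$. There is $c_*>0$ such that, for all $y\ge0$ and $\epsilon>0$, the following holds with suitable constants $C$ and $R_0$. Let $R<R_0$, let $t$ be a time with $0\le\Delta=\Delta(t)\le R^{1/4}$, and assume

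$$(\ln R^{-1})^3\le\ln L\le R^{-1/10},\qquad -yR^{1/4}-c_*\Delta^{1/2}\le\kappa\le R^{1/8}.$$

Put

$$\hat\xi=\big(\kappa_++\Delta^{1/2}+R^{1/4}\big)^{-1}.$$

Then for every $\phi$, under OBC and under PBC, the state (3) satisfies

$$C^{-1}\hat\xi\le\xi\le C\hat\xi,\qquad C^{-1}\hat\xi^{-s}\le{\rm IPR}\le C\hat\xi^{-s} \tag{9}$$

with probability at least $1-\epsilon$.

Equation (9) has the proposed form, with

$$r_\Delta=4,\quad \nu_\Delta=\tfrac12,\quad \nu_\delta=1,\quad z=2,\quad s_\delta=s,\quad s_\Delta=s/2 .$$

In the adiabatic range $\Delta\gg R^{1/2}$ at $\kappa=0$, it gives $\xi\asymp\Delta^{-1/2}$. In the impulse range it gives $\xi\asymp R^{-1/4}$ and ${\rm IPR}\asymp R^{s/4}$. Every fixed value of $\delta R^{-1/4}$, of either sign, is covered. Reference [10] suggests that $r_\Delta$ may be replaced by $r_\delta=3$. For a disorder quench the theorem rules this out.

For the proof we set

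$$\ell=R^{-1/4},\qquad M=\lceil\ell^{1/2}\rceil,\qquad b=\lceil\ell^6\rceil,\qquad \eta=\ell^{-40}.$$

Then $\omega\asymp\ell^{-4}$, $\ln L\le\ell^{2/5}$, and $1/L$ is smaller than any power of $\eta$. All statements below are for small $R$.

### B. The initial state and the far tails

For an interval $I$ of at most $3b$ sites, let $\tilde H_I$ be the Hermitian matrix obtained by restricting $e^{-gj}He^{gj}$ to $I$. Up to a diagonal error $O(1/L)$, it is a restriction of $A_{\theta'}+\Delta_0u$ for a suitable phase $\theta'$.

Call a site $k$ a *candidate* if $\|\theta+k\gamma_L\|\le\eta$. Candidates are at least $c/\eta$ apart. Let $e_k$ be the lowest eigenvalue of $\tilde H_{I_k}$, where $I_k$ consists of the sites within distance $M$ of $k$. Let $k_*$ be the candidate that minimizes $e_k$.

Put $c_0=\Delta_0/(2\lambda-E_{\min})$. With $\mathbf E$ denoting the disorder average, define $a>0$ by $e^{-2a}=\mathbf E(1+c_0u)^{-1}$.

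**Lemma 4.** The following event $\Omega$ has probability $1-o(1)$.

1. $e_{k_*}\le\eta^3$.
2. Every other candidate has $e_k\ge e_{k_*}+L^{-3}$.
3. Under OBC, $k_*$ is more than $b+1$ sites from both ends.
4. Every interval $I$ satisfies $\prod_{k\in I}(1+c_0u_k)\ge L^{-3}e^{2a|I|}$.

*Proof.* At least $cL\eta^4$ candidates have $\|\theta+k\gamma_L\|\le\eta^4$. Independently for each of them, with probability at least $e^{-C\ln^2\ell}$, we have $u\le\eta^4$ within distance $C\ln\ell$. A truncated copy of $\psi$ then shows $e_k\le C\eta^4$. The lower bound on $L$ gives item 1.

Raising all $u_j$ in $I_k$ by $x$ raises $e_k$ by $\Delta_0x$. It changes their joint law by at most $CMx$ in total variation. So the independent variables $e_k$ have densities at most $CM$, and a union bound over pairs gives item 2. The same density bound gives item 3, because at most two candidates lie near the ends and $e_k\ge0$ under OBC.

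Item 4 follows from Markov's inequality and a union bound over intervals. ∎

We work on $\Omega$ and normalize $\Psi^{(0)}_{k_*}=1$. Let $\rho_j$ be the least cost of a path from $k_*$ to $j$, where a step to the right costs $\kappa+a$ and a step to the left costs $\ln\lambda+g+a$. Put $\|\Psi\|_*=\max_je^{\rho_j}|\Psi_j|$.

**Lemma 5.** For all $n\ge0$, $\|\Psi^{(n)}\|_*\le2^{-n}e^{\ell^5}$.

*Proof.* Perron-Frobenius monotonicity gives $E\le e_{k_*}$. Let $I$ have at most $M+1$ sites. We consider two cases: $\zeta=E+in\omega$ with $n\ge1$, or $\zeta=E$ with $k_*\notin I$.

In both cases $\zeta$ is at least $L^{-3}$ from the spectrum of $\tilde H_J$ for every subinterval $J\subset I$. This is clear in the first case. In the second case, if $J$ contains a candidate $k$, then $J\subset I_k$ and item 2 applies. Otherwise Lemma 2(b) gives $\tilde H_J\ge c\eta^2$.

By Lemma 2(b), the second eigenvalue of $\tilde H_J$ is at least $cM^{-2}$. Hence

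$$|\det(\tilde H_J-\zeta)|\ge cL^{-3}\det(\tilde H_J+\eta).$$

Choose $1\le m\le C/\eta$ so that the phases on $J'=[m+1,m+|J|]$ match those on $J$ within $c\eta$. Identifying $J$ with $J'$, we have $\tilde H_J+\eta\ge A|_{J'}+\Delta_0u$. Moreover,

$$\det A|_{J'}=\psi_m\psi_{m+|J|+1}(S_{m+|J|+1}-S_m)\ge\psi_m/\psi_{m+|J|}.$$

Adding $\Delta_0u_k$ at one site multiplies the determinant by at least $1+c_0u_k$. Lemma 3 and item 4 therefore give

$$|\det(\tilde H_J-\zeta)|\ge L^{-C}(\lambda e^{2a})^{|J|}.$$

Let $G^I=(\tilde H_I-\zeta)^{-1}$. For $j<k$, Cramer's rule gives

$$G^I(j,k)=G^I(j,j)\,G^{I\cap(j,\infty)}(k,k)\big/\det(\tilde H_{(j,k)}-\zeta).$$

Thus $|G^I(j,k)|\le L^C(\lambda e^{2a})^{-|j-k|}$, and so

$$e^{\rho_j}e^{g(j-k)}|G^I(j,k)|\le L^Ce^{-a|j-k|}e^{\rho_k}.$$

Suppose $(H-\zeta)\Psi=\Xi$. Solving this equation on the interval of radius $M/2$ around each site gives

$$\|\Psi\|_*\le L^C\big(\|\Xi\|_*+e^{-aM/2}\|\Psi\|_*\big).$$

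The last term can be absorbed, because $\ln L\ll M$. This yields $\|\Psi^{(n)}\|_*\le L^C\|\Psi^{(n-1)}\|_*$ for $n\ge1$. For $n=0$ we cut the intervals at $k_*$ and treat $\Psi^{(0)}_{k_*}$ as the source, which yields $\|\Psi^{(0)}\|_*\le L^C$.

Finally, $H$ is bounded in the norm $\|\cdot\|_*$. So for $n\ge C/\omega$ the factor $L^C$ improves to $1/2$. Since $\omega^{-1}\ln L\ll\ell^5$, the lemma follows. ∎

### C. A Feynman-Kac formula for the real-time state

Measure sites from $k_*$ and put $\Phi^{(n)}_j=e^{-gj}\Psi^{(n)}_j$. Lemmas 3 and 5 give $|\Phi^{(n)}_{\pm(b+1)}|\le2^{-n}e^{-c\ell^6}\psi_{b+1}$.

On the window $[-b,b]$ we have $\tilde H=A+U+\Delta_0u$, where $U$ is diagonal and $|U_j|\le C\eta$. With $\Phi^{(-1)}=0$, Eq. (3) becomes

$$(\tilde H-E-in\omega)\Phi^{(n)}=\Delta_0u\Phi^{(n-1)}+r_n,\qquad \|r_n\|_2\le2^{-n}e^{-c\ell^6}. \tag{10}$$

The case $n=0$ shows $E\ge-C\eta$, so $|E|\le C\eta$.

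Fix $t\le0$. For real $\tau$ define

$$f_j(\tau)=\psi_j^{-1}\sum_ne^{n\omega(t+i\tau)}\Phi^{(n)}_j,\qquad v(\tau)=\Delta(t+i\tau)=\Delta_0-(\Delta_0-\Delta)e^{i\omega\tau}.$$

Both functions are periodic in $\tau$. Also $v(0)=\Delta$, ${\rm Re}\,v\ge\Delta$ and $|v'|\le R$. The physical state is given by $|\Psi_j(t)|=e^{gj}\psi_j|f_j(0)|$.

On the window, the recursion (3) reads $\partial_\tau f+\mathcal Gf=(vu+U-E)f$. Let $T'$ be the time at which $X$ leaves the window. Equation (8) and Khasminskii's lemma give

$$\mathbb E_je^{c\min(T,T')/b^2}\le2. \tag{11}$$

Since $\eta b^2\to0$, optional stopping applies, and

$$f_j(0)=\mathbb E_j\big[\mathcal N\,e^{ET}f_0(T);\,T<T'\big]+O(e^{-c\ell^6}), \tag{12}$$

where

$$\mathcal N=\exp\Big(-\int_0^T[v(\tau)u_{X_\tau}+U_{X_\tau}]\,d\tau\Big).$$

**Lemma 6.** On $\Omega$ we have $|f_0-1|\le C\ell^{-12}$ and $|f_0'|\le C\ell^{-16}$. Moreover, $|f_j(0)|\le2$ for $|j|\le b$.

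*Proof.* At $t=-\infty$, Eq. (12) gives $|\Phi^{(0)}_j|\le2\psi_j$. Let $y_n$ be the larger of $\eta^{1/2}$ and $\|(\Delta_0u)^{1/2}\Phi^{(n)}\|_2$. We take the inner product of Eq. (10) with $\Phi^{(n)}$ and use $\tilde H-E\ge\Delta_0u-C\eta$.

For $n=0$ this gives $y_0\le C\eta^{1/2}$. For $n\ge1$, Eq. (10) first gives $\|\Phi^{(n)}\|_2\le Cy_{n-1}/(n\omega)$. So the right-hand side of the inner product has modulus at most $(1+\eta)y_ny_{n-1}$. Its real and imaginary parts show that this quantity bounds both

$$\|(\Delta_0u)^{1/2}\Phi^{(n)}\|_2^2-C\eta\|\Phi^{(n)}\|_2^2\qquad\text{and}\qquad n\omega\|\Phi^{(n)}\|_2^2 .$$

Hence $y_n\le(1+C\eta/\omega)y_{n-1}$, and so $y_n\le C\eta^{1/2}$ for $n\le C/\omega$. For larger $n$, Eq. (10) gives $\|\Phi^{(n)}\|_2\le\frac14\|\Phi^{(n-1)}\|_2+\|r_n\|_2$. Altogether,

$$\sum_{n\ge1}n\|\Phi^{(n)}\|_2\le C\eta^{1/2}\omega^{-2}\le C\ell^{-12}.$$

This proves the bounds on $f_0$. The bound on $f_j$ follows from Eqs. (11) and (12). ∎

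### D. Proof of Theorem 1

We first show that the driven state follows the critical state at short distances. Since ${\rm Re}\,v\ge0$ and $|v(\tau)|\le\Delta+R\tau$,

$$\big|e^{-\int_0^Tvu\,d\tau}-1\big|\le2\Delta T+RT^2 .$$

Equations (7), (8), (11) and (12), together with Lemma 6, give

$$|f_j(0)-1|\le C(\Delta j^2+Rj^4)+o(1),\qquad 0\le j\le\ell. \tag{13}$$

At longer distances the state is cut off.

**Lemma 7.** There is $c_2>0$ such that, for every $K>0$, all sufficiently small $R$ and $0\le j\le b$,

$$\mathbf E\big[1_\Omega|f_j(0)|^2\big]\le C_K\exp\big(-Kj/\ell-c_2j\Delta^{1/2}\big).$$

The proof is in Appendix B. Take $K=4y+1$ and $c_*=c_2/8$, and recall that $|\Psi_j|=e^{-\kappa j}\chi_j|f_j(0)|$ for $0\le j\le b$. For $p=2,4$, Lemmas 6 and 7 give

$$\mathbf E[1_\Omega|\Psi_j|^p]\le C\chi_j^pe^{-cj/\hat\xi}.$$

For $-b\le j<0$ we have $|\Psi_j|\le2\psi_j$. Sites with $|j|>b$ are negligible by Lemma 5. Lemma 3 and Markov's inequality now show that, with probability at least $1-\epsilon$,

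$$\sum_j|\Psi_j|^p\le C\hat\xi^{d_p},\qquad \sum_jj^2|\Psi_j|^2\le C\hat\xi^{d_2+2}.$$

Conversely, Eq. (13) gives $|\Psi_j|\ge\chi_j/4$ for $0\le j\le c\hat\xi$. Hence $\sum_j|\Psi_j|^p\asymp\hat\xi^{d_p}$. This proves the IPR bounds and $\xi\le C\hat\xi$.

It remains to bound $\xi$ from below. Because $d_2>0$, there is a small $c'$ such that $[0,c'\hat\xi]$ and $[2c'\hat\xi,c\hat\xi]$ each carry probability bounded away from zero. One of these intervals is at least $c'\hat\xi/2$ from $j_c$. Therefore

$$\xi\ge\sum_{j>j_c}(j-j_c)P_j=\tfrac12\sum_j|j-j_c|P_j\ge C^{-1}\hat\xi .\qquad ∎$$

## V. The overlapping critical region

The HKZS of Ref. [10] assumes an Anderson critical region at fixed $\delta<0$ and small $\Delta$. It is tested under OBC, with exponents fitted under PBC. Under OBC the ground state has no such region.

**Theorem 2.** Fix $\lambda>1$. There is $c>0$ such that the following holds under OBC whenever $\kappa<0$ and $0\le\Delta\le c\kappa^2$. For every $L$, every $\phi$ and every disorder sample, the ground state at disorder strength $\Delta$ satisfies

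$$\Psi_j\le C_\kappa e^{-|\kappa|(L-j)/2}\Psi_L .$$

*Proof.* The vector $\Phi_j=e^{-gj}\Psi_j$ is the ground state of $\tilde H=A_\theta+\Delta u$ on $[1,L]$, with energy $E\ge0$. Put $\mu=2c\kappa^2$. Solving from the right end gives

$$\Phi_j/\Phi_L=\det(\tilde H_{(j,L]}-E)\le\det(A_\theta+\mu)|_{(j,L]} .$$

The last determinant is an entry of the clean transfer matrix at energy $E_{\min}-\mu$.

The Lyapunov exponent equals $\ln\lambda$ at $E_{\min}$ [16], and the integrated density of states is $1/2$-Hölder continuous [14]. By the Thouless formula, the exponent at $E_{\min}-\mu$ is at most $\ln\lambda+C\mu^{1/2}$. For small $c$ this is at most $\ln\lambda+|\kappa|/4$.

By unique ergodicity, the transfer matrix is bounded by $C_\kappa e^{(\ln\lambda+|\kappa|/2)(L-j)}$, uniformly in the phase. Multiplying by $e^{-g(L-j)}$ proves the claim. ∎

Thus $\xi$ and $1/{\rm IPR}$ stay bounded as $\Delta\to0$, uniformly in $L$, and the ground state is a skin state. Anderson exponents cannot enter the OBC dynamics through a static critical point at $\Delta=0$. At fixed $\delta R^{-1/4}<0$, Theorem 1 shows that the DAA exponents govern the quench. We make no claim about the driven state at fixed $\delta<0$.

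## VI. Summary

We have derived the KZS of the non-Hermitian DAA model for a disorder quench, under both boundary conditions. A single formula covers the adiabatic and impulse regimes. It replaces the fitted exponents by $\nu_\Delta=1/2$, $r_\Delta=4$ and $s_\delta=2s_\Delta=2\beta_4-\beta_8$. On the skin side, disorder weaker than a constant times $\kappa^2$ cannot detach the ground state from the boundary.

The result has four limitations.

- It gives two-sided bounds and does not prove that $\xi R^{1/4}$ converges to a scaling function.
- The ramp is switched on smoothly and stops at $\Delta=0$. Quenches of $\delta$ are not treated.
- The chain must be long enough for its ground state to lie very close to the bottom of the spectrum.
- We have not evaluated $\beta_4$ and $\beta_8$ numerically.

## Appendix A: Proof of Lemma 3

We will show that

$$c\,\Pi_j^{-2}\le\chi_j\le C\sum_{m\ge0}e^{-cm}\Pi_{j+m}^{-2}. \tag{A1}$$

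The lemma then follows from known facts about $\Pi_n$:

- $|\ln\Pi_n|\le C\ln(n+1)$ and $\liminf\Pi_n<\infty$ [17].
- $\inf\Pi_n>0$ [18].
- $\Pi_n\Pi_{F-1-n}\asymp F$ for Fibonacci numbers $F>n$ [15].

The last fact gives $\sum_{n\le N}\Pi_n^{-2p}\asymp N^{\beta_{2p}-2p}$. The exponent is positive because the series diverges. Equation (A1) and Minkowski's inequality transfer this estimate to $\chi$. Finally, $\chi$ is bounded, so $d_4\le d_2$.

*The functional equation.* Let $q(x)=4\sin^2\pi x$. Substitute $\Phi_j=N_jB(\theta+j\gamma)$, where $N_0=1$ and $N_{j-1}/N_j=\lambda q(\theta+j\gamma)$. Then $-(A_\theta\Phi)_j=N_j\,(\mathcal TB)(\theta+j\gamma)$, with

$$(\mathcal TB)(x)=\frac{B(x+\gamma)}{\lambda q(x+\gamma)}+\lambda q(x)[B(x-\gamma)-B(x)]+(2\lambda+E_{\min})B(x).$$

We construct a solution of $\mathcal TB=0$ with poles at $x=-m\gamma$, $m\ge1$.

*The poles.* For $j\le0$ define $\vartheta_j$ by $\vartheta_0=0$ and

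$$\psi_j\psi_{j+1}(\vartheta_{j+1}-\vartheta_j)=\lambda\sum_{k\le j}q'(k\gamma)\psi_k^2 .$$

Then $\psi_j(1+\theta\vartheta_j)$ solves $A_\theta\Phi=0$ at all $j\le-1$, up to $O(\theta^2)$.

For $1\le m\le k\le Cm$, Lemma 2(a) gives $\psi_k^2/\psi_m^2\le G_k/G_m\le Cm^2$. Larger $k$ are negligible, because $\psi_m\ge C^{-m}$ and $\psi_k\le Ce^{-ck}$. Hence $|\vartheta_{-m}|\le Cm^4$.

Put

$$\alpha_m=\psi_m\lambda^{-m}\Pi_{m-1}^{-2},\qquad \varrho_m=\vartheta_{-m}+2\pi\sum_{k=1}^{m-1}\cot\pi k\gamma .$$

Then $0<\alpha_m\le Ce^{-cm}$ and $|\varrho_m|\le Cm^4$. For real $p_0,p_1,p_2$ define

$$B(x)=p_2+\sum_{m\ge1}\alpha_m\Big[\frac{p_0}{q(x+m\gamma)}+\frac{p_1+p_0\varrho_m}{4\pi}\cot\pi(x+m\gamma)\Big]. \tag{A2}$$

The principal parts are chosen so that $N_{-m}B(\theta-m\gamma)=(p_0+p_1\theta)\psi_m(1+\theta\vartheta_{-m})+O(\theta^2)$.

Truncate the series at $m=n$. The resulting $\mathcal TB$ is periodic, meromorphic and bounded as ${\rm Im}\,x\to\pm\infty$. It is regular at $0$, and its poles at $-m\gamma$ cancel for $2\le m<n$. Its poles at $-n\gamma$ and $-(n+1)\gamma$ have coefficients $O(e^{-cn})$. Applying Liouville's theorem and letting $n\to\infty$, we obtain for $j\ge0$

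$$(\mathcal TB)(j\gamma)=b_0+b_1\cot\pi(j+1)\gamma+\frac{b_2}{q((j+1)\gamma)} .$$

At $j=0$ the term $\lambda q(x)B(x-\gamma)$ is understood as its limit $p_0\psi_1$. The vector $(b_0,b_1,b_2)$ depends linearly on $(p_0,p_1,p_2)$, and $\lambda b_2=B(0)-p_0$.

*Closing the equation.* Put $\Phi_j=\lambda^{-j}\Pi_j^{-2}B(j\gamma)$ for $j\ge0$ and $\Phi_j=p_0\psi_j$ for $j<0$. This sequence decays exponentially, so $\langle\psi,A\Phi\rangle=0$. Explicitly,

$$\lambda\psi_1b_2+\sum_{j\ge0}\psi_j\lambda^{-j}\Pi_j^{-2}(\mathcal TB)(j\gamma)=0 .$$

The coefficient of $b_0$ in this identity is positive. So the linear map $(p_i)\mapsto(b_i)$ is not onto, and it has a nonzero null vector. For this vector $A\Phi=0$. Hence $\Phi=p_0\psi$, that is,

$$B(j\gamma)=p_0\chi_j\Pi_j^2 .$$

Suppose $p_0=0$, and let $j+1$ run through the Fibonacci numbers in Eq. (A2). The cotangent with $m=1$ is unbounded. The rest of the sum stays bounded, since $\|(j+m)\gamma\|\ge c/m$ for $m\ge2$. This forces $p_1=0$ and then $p_2=0$, a contradiction. We may therefore take $p_0=1$.

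*The bounds.* Equation (A2) gives

$$\chi_j\le C\Pi_j^{-2}+C\sum_{m\ge1}e^{-cm}\Pi_{j+m}^{-2}\prod_{k=j+1}^{j+m-1}q(k\gamma).$$

The function $\ln q$ is upper semicontinuous with mean zero. By unique ergodicity, the product is at most $e^{o(m)}$, uniformly in $j$. This proves the upper bound in Eq. (A1).

For the lower bound, $1/q(x)\ge\frac14\cot^2\pi x$ shows that the $m$th bracket in Eq. (A2) is at least $-Cm^8$. The first bracket tends to $+\infty$ as $x\to-\gamma$. So $B(j\gamma)\ge1$ whenever $j\gamma$ lies in a fixed arc around $-\gamma$. The orbit enters this arc within a bounded number of steps. Since $B((j+1)\gamma)\le CB(j\gamma)$, it follows that $B(j\gamma)\ge c$ for all $j\ge0$. ∎

## Appendix B: Proof of Lemma 7

Condition on the disorder in all the intervals $I_k$. This fixes $k_*$ and $U$, while the $u_k$ with $M<k\le b$ remain independent and uniform. We may assume item 3 of Lemma 4 and $j\ge1$.

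### 1. Traps

Fix a scale $h$ with $\ell^{1/2}\le h\le\ell$. The *traps* $k_1<\dots<k_n$ are the sites in $(M+h,j]$ with $1/(2h)\le\|k\gamma\|\le1/h$. Their spacings are comparable to $h$, so $n\ge cj/h-C$.

Put $k_i'=k_i-\lfloor c_1h\rfloor$. Choose $c_1$ so small that consecutive points of $0<k_1'<k_1<k_2'<\cdots$ are at least $ch$ apart, and that $\|m\gamma\|\ge2/h$ for $0<|m|\le3c_1h$.

Let $\sigma_i$ and $\sigma_i'$ be the hitting times of $k_i$ and $k_i'$. Let $\Theta_i$ be the time spent at $k_i$ between them. By the strong Markov property, the $\Theta_i$ are independent and exponential. Lemma 2(a) and Eqs. (4) and (7) give

$$\mathbb E\Theta_i=G_{k_i}\big(1-S_{k_i'}/S_{k_i}\big)\ge ch^2,\qquad \mathbb E(\sigma_i'-\sigma_i)\le Ch^2. \tag{B1}$$

### 2. Damping

Suppose $\Delta\ge R^{1/2}$ and take $h=\Delta^{-1/2}$. Since ${\rm Re}\,v\ge\Delta$, Eqs. (11) and (12) and the Cauchy-Schwarz inequality give, on $\Omega$,

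$$|f_j(0)|^2\le C\prod_i(1+2\Delta u_{k_i}\mathbb E\Theta_i)^{-1}+e^{-c\ell^6}.$$

By Eq. (B1), the disorder average of the right-hand side is at most $Ce^{-cj\Delta^{1/2}}$.

It remains to prove the bound $C_Ke^{-Kj/\ell}$ for every $K$ and every allowed $\Delta$. For $\Delta<R^{1/2}$ that bound implies the lemma. For $\Delta\ge R^{1/2}$ we take its geometric mean with the bound just obtained.

### 3. Averaging over the disorder

Now take $h=\ell$. Put $Y(\tau)=\mathbb E_j[\mathcal N;\tau<T<T']$. In Eq. (12), write $e^{ET}f_0(T)$ as its value at zero plus the integral of its derivative. Lemma 6 then gives, on $\Omega$,

$$|f_j(0)|\le2|Y(0)|+C\ell^{-16}\int_0^\infty e^{C\eta\tau}|Y(\tau)|\,d\tau+e^{-c\ell^6}.$$

Let $\Gamma_k=\int_0^Tv(\tau)1_{X_\tau=k}\,d\tau$ and $\mathsf m(x)=\min(1,1/|x|)$. For ${\rm Re}\,x\ge0$ we have $|\mathbf Ee^{-ux}|\le\mathsf m(x)$.

Write $|Y|^2$ with two independent copies of the chain, and average over the $u_{k_i}$. The Cauchy-Schwarz inequality and Eq. (11) give

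$$\mathbf E|Y(\tau)|^2\le Ce^{-c\tau/b^2}\mathcal Q^{1/2},\qquad \mathcal Q=\sup_{x_1,\dots,x_n\in\mathbb C}\mathbb E_j\prod_i\mathsf m(\Gamma_{k_i}+x_i).$$

Since $\ell^{-16}b^2\to0$, Minkowski's inequality yields

$$\mathbf E[1_\Omega|f_j(0)|^2]\le C\mathcal Q^{1/2}+e^{-c\ell^6}.$$

It therefore suffices to show, for every large constant $Q$ and sufficiently small $R$, that

$$\mathcal Q\le C_Q(CQ^{-1/6})^n, \tag{B2}$$

with $C$ independent of $Q$.

### 4. One trap

Call a time *slow* if it lies within $Q\ell^2$ of a multiple of the period $\mathcal P=2\pi/\omega$. We have

$$|v(\tau)|^2=\Delta^2+4\Delta_0(\Delta_0-\Delta)\sin^2(\omega\tau/2).$$

So $|v|\ge0.45\,Q\ell^{-2}$ at times that are not slow.

Suppose first that $\sigma_i$ is not slow. Let $\Gamma_i^{\circ}$ be the part of $\Gamma_{k_i}$ accumulated during $[\sigma_i,\sigma_i']$, and put $Z_i=\mathsf m(\Gamma_i^\circ+x_i)$. Since $|v'|\le R$, the component of $v$ along $v(\sigma_i)$ stays above $Q\ell^{-2}/4$ for a further time $Q\ell^2/5$. By Eq. (B1), $\sigma_i'-\sigma_i$ exceeds this time with probability at most $C/Q$.

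Parametrize the path by the time spent at $k_i$. The excursions that reach $k_i'$ and those that do not form independent Poisson processes. Conditionally on the latter, $\Gamma_i^\circ$ is a point on a fixed curve, evaluated at the independent parameter $\Theta_i$. The density of $\Theta_i$ is at most $C\ell^{-2}$.

Within the time allowed above, the curve advances in a fixed direction with speed at least $Q\ell^{-2}/4$. It is therefore within $Q^{1/2}$ of $-x_i$ only for a set of parameters of measure at most $8\ell^2Q^{-1/2}$. Hence

$$\mathbb E[Z_i\mid\text{the path up to }\sigma_i]\le CQ^{-1/2}. \tag{B3}$$

If $\sigma_i$ is slow, put $Z_i=\exp[-Q^{1/2}\min(1,\Theta_i/\ell^2)]$ instead. The bound on the density of $\Theta_i$ gives Eq. (B3) again.

### 5. Combining the traps

Let $N_1$ be the number of traps $k_i$ that are revisited between $\sigma_i'$ and $T$. Let $N_2$ be the number of intervals of slow times that contain some $\sigma_i$. The traps reached during one such interval satisfy $\sum\min(1,\Theta_i/\ell^2)\le2Q+1$. Consequently,

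$$\prod_i\mathsf m(\Gamma_{k_i}+x_i)\le Q^{N_1/2}\,e^{Q^{1/2}(2Q+1)N_2}\prod_i(Z_i+Q^{-1/2}). \tag{B4}$$

We bound the third moment of each of the three factors.

For the first factor, observe the chain after time $\sigma_n$ only at the points $0,k_1',k_1,\dots,k_n$. This gives a nearest-neighbor walk on the levels $0,\dots,2n$. By Eq. (7), each step goes up with probability at most $e^{-c\ell}$. For small $R$, the process $2^{\rm level}\,Q^{3(\text{number of up-steps})/2}$ is a supermartingale. Each revisited trap requires its own up-step, so $\mathbb EQ^{3N_1/2}\le4^n$.

For the second factor, the durations $D_i=\sigma_{i-1}-\sigma_i$ are independent. Distinct slow intervals are at least $\mathcal P/2$ apart, so

$$N_2\le1+\sum_{i=2}^n\min(1,2D_i/\mathcal P).$$

By Lemma 2(a) and Eqs. (4) and (7), $\mathbb ED_i\le C\ell^{5/2}$ unless some $m\ne0$ within $C\ell$ of $k_i$ has $\|m\gamma\|\le\ell^{-5/4}$. Such sites are at least $c\ell^{5/4}$ apart. So at most $Cn\ell^{-1/4}+C$ indices $i$ are exceptional. Since $\mathcal P\asymp\ell^4$, for each fixed $Q'$ and small $R$ we get

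$$\mathbb Ee^{Q'N_2}\le e^{Q'}\prod_i\big(1+e^{Q'}\,\mathbb E\min(1,2D_i/\mathcal P)\big)\le C_{Q'}2^n .$$

For the third factor, $Z_i$ is determined by the path up to $\sigma_i'<\sigma_{i-1}$. Successive conditioning with Eq. (B3) gives

$$\mathbb E\prod_i(Z_i+Q^{-1/2})^3\le(CQ^{-1/2})^n .$$

Hölder's inequality applied to Eq. (B4) now proves Eq. (B2), and with it the lemma. ∎
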